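# On the cutoff point for individual testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Hwang and Wang conjectured in 1981 that individual testing is optimal in the worst case, among all adaptive group testing schemes, when the population size $N$ is at most three times the number $t$ of defectives. We show that, up to an additive constant, only pools of exactly three unresolved items could refute this. For $N\le 3.4t$, every adaptive scheme has a run with at least $\min\{N,\lfloor (N+3t)/2\rfloor\}-7-\lceil\tau/3\rceil$ tests, where $\tau$ is the number of such pools that test positive in that run. For schemes that avoid them, but may use overlapping pools of all other sizes, this determines the optimum to within 8 tests. The conjecture for unrestricted schemes remains open. We also find the exact cutoff point of two-stage testing with independent defectives: no zero-error two-stage scheme improves on individual testing if and only if the prevalence is at least $1-3^{-1/3}$.

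## I. Introduction

A population of $N$ items contains at most $t$ defective ones. A test applies to a pool of items and is positive if the pool contains a defective. Testing the items one by one takes $N$ tests, and the purpose of a group testing scheme is to use fewer.

When $t$ is much smaller than $N$, large savings are possible without adaptivity. Test matrices built from error-correcting codes go back to Kautz and Singleton [13]. Barg and Mazumdar [4] analyzed almost disjunct matrices by means of the dual distance of codes, and Inan et al. [12] obtained explicit order-optimal schemes of this kind. Here we consider the complementary question of where pooling begins to save tests at all.

For nonadaptive zero-error testing the boundary lies at $N$ of order $t^2$. Its sharp form, conjectured by Erdős, Frankl and Füredi, was established recently [9], [10]. For adaptive testing, Hu, Hwang and Wang [8] showed that testing pairs helps when $N>3t$, and conjectured that nothing helps when $N\le 3t$. They assume exactly $t$ defectives, which changes the optimum by at most one test [11]. The conjecture was proved for $N\le 21t/8$ by Du and Hwang [6]. For large $t$ it was proved for $N\le 43t/16$ by Leu, Lin and Weng [14], and for ratios $N/t$ below $\log_{3/2}3\approx2.71$ by Riccio and Colbourn [15]; see also [1]. The ratio 3 was reached by Fischer, Klasner and Wegener [7] for schemes whose pools have at most two items.

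If the items are defective independently with probability $p$, one counts the expected number of tests. With one stage, individual testing is optimal for every $p$, even when a small error is allowed [3]. With three or more stages it is optimal exactly for $p\ge(3-\sqrt5)/2\approx0.382$, by Ungar [16]. With two stages, Dorfman's scheme [5] saves tests for $p<1-3^{-1/3}\approx0.307$. Lower bounds for two stages appear in [2]. To our knowledge, the interval between $0.307$ and $0.382$ had not been settled.

Our adaptive bound comes from an adversary who maintains three quantities. The first says that each resolved item has cost one test. The second says that each defective has cost two tests and each good item half a test. The third is a weighted version of the counting bound. The first and third can call for opposite answers. However, this happens only in positions where the third can be recovered from the first two by a direct count of covers of a hypergraph. Our treatment of isolated pairs adapts the lemma of [8] that a contaminated pair is worth one test.

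### A. Contributions of this paper

*1) Adaptive schemes.* We prove the bound stated in the abstract (Theorem 2). Up to 7 tests, it extends the ratio 3 from pools of size at most two to pools of every size except three, with no restriction on overlaps. In the same class it shows that pairwise testing is optimal up to 8 tests for $3t\le N\le3.4t$. Moreover, any scheme that saves $s$ tests for some $N\le 3t$ must have a run with at least $3(s-8)$ positive pools of size three.

*2) Two-stage schemes.* We prove that the threshold of Dorfman's scheme is the cutoff point of all zero-error two-stage schemes (Theorem 7). This includes schemes that deduce defectives without retesting them.

### B. Plan of the paper

Section II defines the positions used by the adversary. Section III treats adaptive schemes and Section IV treats two-stage schemes. Section V describes what remains open. A counting lemma is proved in the Appendix.

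## II. Preliminaries

All logarithms are to base 2.

### A. Adaptive schemes

An adaptive scheme chooses each pool in view of the earlier outcomes. It must identify every defective set of size at most $t$. An item is *cleared* once it has appeared in a negative pool. A test is a *triple* if its pool contains exactly three items that are not yet cleared. Put
$$K=\min\{N,\lfloor (N+3t)/2\rfloor\}.$$

**Proposition 1** ([7], [8]). *Some scheme without triples makes at most $K+1$ tests.*

*Proof.* For $N\le3t$, test individually. Otherwise test a pair of unresolved items. If it is positive, test one of the two; this identifies a defective whatever the outcome. Repeat, and test a final single item alone. With $s\le t$ defectives this takes at most $2s+\lceil(N-s)/2\rceil\le\lceil(N+3t)/2\rceil$ tests. ∎

### B. Positions and covers

The adversary divides the items that are not cleared into three kinds:

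- *declared* defectives;
- a set $W$ of $n$ undecided items;
- the first items $u$ of disjoint *reserved pairs* $(u,v)$, where $v\in W$.

It also keeps a list $H$ of $m$ subsets of $W$, called *edges*. Each edge has size 2, 3 or 4, and repetitions are allowed. No edge contains an item of a reserved pair. The *degree* of an item is the number of edges that contain it. An *isolated pair* is an edge of size 2 that meets no other edge.

Throughout the game the following holds:

> Every positive pool contains a declared defective, an edge, or both items of a reserved pair. Every negative pool consists of cleared items.

Let $d$ be $t$ minus the number of declared defectives and the number of reserved pairs. A *cover* is a subset of $W$ that meets every edge. It is *admissible* if its size is at most $d$. An admissible cover, together with the declared defectives and the first items of the reserved pairs, is a defective set consistent with all the answers. The displayed condition is symmetric in the two items of a reserved pair, so their roles may be exchanged at any time.

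The *weight* of an admissible cover $D$ is $5^{d-|D|}$. Let $Z$ be the total weight of the admissible covers. Let $k$ be the number of tests made plus the number of currently reserved pairs, and define
$$A=k+n,\qquad B=k+\tfrac32 d+\tfrac12 n-m,\qquad F=k+\log Z .$$

Counting a test raises each of $A,B,F$ by 1. We also use the following operations.

- *Open* a set $S$: add it to $H$. This lowers $B$ by 1. The new $Z$ is the weight of the admissible covers that meet $S$.
- *Declare* an item $i\in W$: remove it from $W$ and delete the edges that contain it. This lowers $A$ by 1 and changes $B$ by $\deg i-2$. The new $Z$ is the weight of the admissible covers that contain $i$.
- *Clear* an item: remove it from $W$ and from all edges. This lowers $A$ by 1 and $B$ by $1/2$. The new $Z$ is the weight of the admissible covers that miss it.
- *Reserve* an isolated pair $\{u,v\}$: delete this edge, remove $u$ from $W$, and record $(u,v)$. This raises $k$ by 1 and lowers $d,n,m$ by 1, so $A$ and $B$ are unchanged. By symmetry, the covers containing $u$ carry at least half of $Z$, so $F$ does not decrease.

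## III. Adaptive schemes

The main result of the paper is the following.

**Theorem 2.** *Let $N\le3.4t$. For every adaptive scheme there is a defective set of size at most $t$ on which the scheme makes at least*
$$K-7-\lceil\tau/3\rceil$$
*tests, where $\tau$ is the number of positive triples in that run.*

Together with Proposition 1 this gives:

**Corollary 3.** *For $N\le3.4t$, the optimal worst-case number of tests over schemes without triples lies between $K-7$ and $K+1$.*

We need three auxiliary statements. The first bounds $F$ in terms of $A$ and $B$.

**Lemma 4.** *If $H$ has no isolated pair and $3d\ge n+2m-2$, then*
$$Z\ge 2^{n-1}\,5^{(3d-n-2m)/3}.$$
*In particular, if $H$ has no isolated pair, $A\in\{K,K+1\}$ and $B\ge K$, then $F\ge K-1.55$.*

*Proof.* The first claim is proved in the Appendix. For the second, note that $3d-n-2m=2(B-A)\ge-2$. Hence
$$F\ge A-1+\tfrac23(B-A)\log5,$$
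and $\frac23\log 5<1.55$. ∎

For a set $S\subseteq W$, let $Z_0(S)$ be the weight of the admissible covers that miss $S$, and let $Z_1(S)=Z-Z_0(S)$. The next lemma concerns large pools. Either a positive answer retains enough weight, or $Z$ is comparable to the number of admissible covers.

**Lemma 5.** *Let $C$ be the number of admissible covers. Suppose that either $|S|=4$ and $Z_1(S)<Z_0(S)$, or $|S|=3$ and $Z_1(S)<\frac23Z_0(S)$. Then $Z<60\,C$.*

*Proof.* Write $Z_0=a+5b+R$. Here $a$ and $b$ count the covers missing $S$ of sizes $d$ and $d-1$, and $R$ is the weight of the smaller ones. Add one item of $S$ to a cover of size $d-1$ that misses $S$, or add one or two items of $S$ to a smaller one. The resulting covers are distinct, admissible, and meet $S$.

If $|S|=4$, this gives
$$Z_1\ge4b+\left(\tfrac45+\tfrac6{25}\right)R=4b+\tfrac{26}{25}R .$$
From $Z_1<Z_0$ we get $R<25(a+b)$. So $Z_0<30C$ and $Z<60C$.

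If $|S|=3$, it gives $Z_1\ge3b+\frac{18}{25}R$. From $Z_1<\frac23Z_0$ we get $\frac4{75}R<\frac23a+\frac13b$, so $R<12.5(a+b)$. Hence $Z_0<17.5C$ and $Z<30C$. ∎

A negative answer may force some items to be defective. For $T\subseteq W$, let $\Phi(T)$ be the set of items $c$ such that $e\setminus T=\{c\}$ for some edge $e$. The following lemma shows that these items can be declared without lowering $B$.

**Lemma 6.** *If $Z_0(T)>Z_1(T)$, then every $c\in\Phi(T)$ lies in at least two edges that contain no other item of $\Phi(T)$.*

*Proof.* An edge $e$ with $e\setminus T=\{c\}$ is one such edge. Suppose it is the only one, and choose $i\in e\cap T$. Every cover $D$ that misses $T$ contains $\Phi(T)$. The set $(D\setminus\{c\})\cup\{i\}$ meets $e$ in $i$, and it meets every other edge through $c$ in another item of $\Phi(T)$. It is therefore a cover of the same size, and it meets $T$. This map is injective, so $Z_1(T)\ge Z_0(T)$, a contradiction. ∎

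*Proof of Theorem 2.* The game has a main phase, possibly followed by an endgame. Let $\tau'$ be the number of positive triples so far. Between the tests of the main phase, $H$ has no isolated pair and
$$A\ge K,\qquad B\ge K,\qquad F\ge K-1.55-\tau'/3. \tag{1}$$
In particular, $Z>0$.

**The start.** Initially $A=N$, $B=(N+3t)/2$, and
$$Z=5^t(6/5)^N\Pr\bigl(\mathrm{Bin}(N,1/6)\le t\bigr).$$
By Markov's inequality the probability is at least $1-3.4/6>2^{-1.55}$. Since $N\le3.4t$, we also have $t\log5+N\log(6/5)\ge(N+3t)/2$. Thus (1) holds.

**Trivial pools.** If the pool contains a declared defective, answer positive. Otherwise, if it meets a reserved pair, name that pair $(u,v)$ so that $u$ is in the pool. Answer positive, make $u$ a declared defective, and end the reservation. This leaves $k,d,W,H$ unchanged.

For any other pool, let $T\subseteq W$ be its set of items that are not cleared. If $T$ is empty, answer negative. Otherwise proceed by the cases below, and after answering reserve all isolated pairs.

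**Case 1: $|T|\ge3$.** Choose $S\subseteq T$ of size $\min\{|T|,4\}$. If $S$ satisfies the hypothesis of Lemma 5, begin the endgame with the present test. Otherwise answer positive and open $S$.

Then $A$ rises by 1 and $B$ is unchanged. If $|S|=4$, then $Z_1(S)\ge Z/2$, so $F$ does not decrease. If $|S|=3$, the test is a positive triple and $Z_1(S)\ge\frac25Z$. So $F$ falls by at most $\log(5/4)<1/3$.

**Case 2: $|T|\le2$ and $Z_1(T)\ge Z_0(T)$.** Answer positive. If $|T|=2$, open $T$. If $T=\{i\}$, declare $i$.

In the latter case $\deg i\ge1$. Indeed, if $\deg i=0$, deleting $i$ from the covers that contain it gives $Z_0(T)\ge5Z_1(T)$, which is impossible since $Z>0$. Hence none of $A,B,F$ decreases.

**Case 3: $|T|\le2$ and $Z_0(T)>Z_1(T)$.** No edge is contained in $T$, because $Z_0(T)>0$. Put $\Phi=\Phi(T)$ and $r=A-K\ge0$. By Lemma 6, declaring any subset of $\Phi$ does not lower $B$.

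*(a) Suppose $r\ge|\Phi|+|T|-1$.* Answer negative, declare the items of $\Phi$, and clear the items of $T$. Every remaining edge still has size at least 2. The quantity $A$ falls by $|\Phi|+|T|-1$, so it stays at least $K$. The quantity $B$ changes by at least $1-|T|/2\ge0$. The new total weight is $Z_0(T)>Z/2$, so $F$ does not decrease.

*(b) Suppose $r\le|\Phi|+|T|-2$.* First declare $r$ items of $\Phi$, so that $A=K$. Then answer positive.

- If $|T|=2$, open $T$.
- If $T=\{i\}$, then $r<|\Phi|$, so some $c\in\Phi$ has not been declared. The edge $\{i,c\}$ is still present, so $\deg i\ge1$. Declare $i$.

After the isolated pairs have been reserved, $A\in\{K,K+1\}$ and $B\ge K$. Lemma 4 now gives $F\ge K-1.55$. In particular, an admissible cover exists, so these operations respect the bound $t$.

This proves that (1) is maintained.

**Stopping in the main phase.** Suppose the scheme stops. No pair $(u,v)$ can still be reserved. Otherwise, take an admissible cover, remove $v$ from it if necessary, and use either $u$ or $v$ as the defective of that pair. This gives two consistent defective sets. Therefore $k$ is the number of tests made.

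There is also exactly one admissible cover $D$. If $|D|=d$, then $Z=1$ and $k=F$. If $|D|<d$, then $D=W$, since otherwise an item could be added to $D$. But $W$ with any one item removed is also a cover, so $W$ is empty and $k=A$. In both cases (1) gives the theorem.

**The endgame.** Let $\mathcal D$ be the family of the $C$ admissible covers at the start of the endgame. Pools that contain a declared defective or meet a reserved pair are handled as before. Every other pool is answered so as to retain at least half of $\mathcal D$.

As long as a pair $(u,v)$ is reserved, $v$ has appeared in no pool that restricted $\mathcal D$. So the family $\mathcal D$ is closed under removal of $v$, and the scheme cannot stop, by the argument above. It also cannot stop while $|\mathcal D|>1$. Each reservation is ended by a separate test, and these tests do not restrict $\mathcal D$.

Thus the total number of tests is at least $k+\log C$, with $k$ taken at the start of the endgame. By Lemma 5 and (1),
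$$k+\log C>F-\log60>K-7.5-\tau/3 .$$
The number of tests is an integer, so it is at least $K-7-\lceil\tau/3\rceil$. ∎

## IV. Two-stage schemes

In this section each item is defective independently with probability $p\in(0,1)$, and $q=1-p$. A *two-stage scheme* first tests a fixed list of pools, for instance the rows of an almost disjunct matrix. It then tests a second list that depends on the outcomes of the first. It must identify every defective set.

**Theorem 7.** *Let $N\ge3$. Every two-stage scheme makes at least $N$ tests in expectation if and only if $p\ge1-3^{-1/3}$.*

*Proof.* Suppose $q^3>1/3$. Pool three items, retest them if the pool is positive, and test all other items individually. The expected number of tests is $N+1-3q^3<N$.

Now suppose $q^3\le1/3$, and consider a scheme with $M$ first-stage pools. Let $U$ be the set of items not cleared in the first stage. Call $i\in U$ *exposed* if some first-stage pool meets $U$ exactly in $i$.

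If $i\in U$ is not exposed, the defective sets $U$ and $U\setminus\{i\}$ both produce the observed outcomes. The second stage must then contain a pool that meets $U$ exactly in $i$. These pools are distinct for different $i$. So the total number of tests is at least
$$M+N-\#\{\text{cleared items}\}-\#\{\text{exposed items}\}.$$
It suffices to show that the expected number of cleared or exposed items is at most $M$.

Distribute these items among the first-stage pools as follows. A negative pool receives charge 1 for each of its items that lies in no other negative pool, and charge $1/2$ for each of its other items. A positive pool receives charge 1 if it exposes an item. The total charge is at least the number of cleared or exposed items. A pool of size at most one always has charge at most 1.

Let $P$ be a pool of size $w\ge2$. For $j\in P$, let $E_j$ be the event that $P$ is negative and $j$ lies in another negative pool. The expected charge that $P$ receives when negative is
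$$wq^w-\tfrac12\sum_{j\in P}\Pr(E_j).$$

Fix a cyclic permutation $\sigma$ of $P$. If $P$ exposes $i$, then $i$ is the only defective in $P$, and $\sigma(i)$ lies in a negative pool. Changing $i$ to a good item maps this event injectively into $E_{\sigma(i)}$. Hence $P$ exposes $i$ with probability at most $(p/q)\Pr(E_{\sigma(i)})$.

Since $\Pr(E_j)\le q^w$, the expected charge of $P$ is at most
$$wq^w+\Bigl(\frac pq-\frac12\Bigr)\sum_{j\in P}\Pr(E_j)\le wq^w\max\Bigl\{1,\frac pq+\frac12\Bigr\}.$$
If $p\le1/3$, this is at most $w\,3^{-w/3}\le1$. If $p>1/3$, it equals $wq^{w-1}(1-q/2)$. That expression increases with $q$, so it is at most $w(2/3)^w<1$. Summing over the pools completes the proof. ∎

## V. Outlook

Theorem 2 does not settle the Hu–Hwang–Wang conjecture, for two reasons.

The first is the additive constant, which we have not tried to optimize.

The second, and more serious, concerns triples. A negative answer to a triple lowers $B$ by $1/2$, while a positive answer may lower $F$. Replacing the base 5 of the weights by $1/x$ would remove the loss in $F$ if $(1+x)^3\ge2$, that is, $x\ge0.259\ldots$. However, starting at $N=3t$ with $F$ at least $N-O(1)$ requires $(1+x)^3\ge8x$, and on $(0,1)$ this means $x\le\sqrt5-2=0.236\ldots$. A proof of the full conjecture along these lines must bridge this gap.

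## Appendix: Proof of Lemma 4

We first select a set $Q\subseteq W$. While some item lies in at least two remaining edges, put it in $Q$ and delete the edges that contain it. Let $m_0$ be the number of deleted edges, so that $m_0\ge2|Q|$. The remaining edges form a list $H'$ of pairwise disjoint subsets of $W\setminus Q$.

Let $s$ be the number of edges of size 2 in $H'$. Since $H$ has no isolated pair, each of them meets a deleted edge. A deleted edge has at most three items outside $Q$, so $s\le3m_0$.

Let $f$ be the number of items outside $Q$ and outside all edges of $H'$. Sum $5^{-|D|}$ over all covers $D$ that contain $Q$, admissible or not. The result is
$$Y=5^{-|Q|}(6/5)^f\prod_{e\in H'}\bigl((6/5)^{|e|}-1\bigr).$$

Put $\alpha=2\cdot5^{-1/3}$, $\beta=5^{-2/3}$ and $\gamma=0.94$. Direct calculation gives
$$\tfrac65\ge\alpha,\qquad \tfrac{11}{25}\ge\alpha^2\beta\gamma,\qquad \tfrac{91}{125}\ge\alpha^3\beta,\qquad \tfrac{671}{625}\ge\alpha^4\beta,\qquad (\gamma^3/\beta)^2\ge5\alpha .$$
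The two close cases are $\alpha^2\beta\gamma=0.4397\ldots<0.44$ and $(\gamma^3/\beta)^2=5.89\ldots>5\alpha=5.84\ldots$. It follows that
$$Y\ge5^{-|Q|}\alpha^{n-|Q|}\beta^{m-m_0}\gamma^{3m_0}
=\alpha^n\beta^m\,\frac{(\gamma^3/\beta)^{m_0}}{(5\alpha)^{|Q|}}\ge\alpha^n\beta^m .$$

It remains to show that the admissible covers account for at least half of $Y$. Choose a cover $D\supseteq Q$ with probability $5^{-|D|}/Y$. Equivalently, include each item outside $Q$ independently with probability $1/6$, and condition on meeting every edge of $H'$.

Conditioning on the first included item of an edge $e\in H'$ shows that the expected size of $D\cap e$ is at most $1+(|e|-1)/6$. Put $m'=|Q|+|H'|$, so that $m'\le\min\{m,n\}$. Then $|D|-m'$ is nonnegative, and its mean is at most $(n-m')/6$.

The hypothesis $3d\ge n+2m-2$ implies $d-m'+1\ge(n-m'+1)/3$. By Markov's inequality, $\Pr(|D|\ge d+1)<1/2$. Therefore
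$$Z\ge\tfrac12\,5^dY\ge\tfrac12\,5^d\alpha^n\beta^m=2^{n-1}5^{(3d-n-2m)/3}. \qquad ∎$$

## References

[1] M. Aldridge, *Rates of adaptive group testing in the linear regime*, arXiv:1901.09687 (2019).

[2] M. Aldridge, *Conservative two-stage group testing in the linear regime*, arXiv:2005.06617 (2020).

[3] M. Aldridge, *Individual testing is optimal for nonadaptive group testing in the linear regime*, IEEE Trans. Inform. Theory **65** (2019).

[4] A. Barg and A. Mazumdar, *Group testing schemes from codes and designs*, IEEE Trans. Inform. Theory **63** (2017).

[5] R. Dorfman, *The detection of defective members of large populations*, Ann. Math. Statist. **14** (1943).

[6] D.-Z. Du and F. K. Hwang, *Minimizing a combinatorial function*, SIAM J. Algebraic Discrete Methods **3** (1982).

[7] P. Fischer, N. Klasner and I. Wegener, *On the cut-off point for combinatorial group testing*, Discrete Appl. Math. **91** (1999).

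[8] M. C. Hu, F. K. Hwang and J. K. Wang, *A boundary problem for group testing*, SIAM J. Algebraic Discrete Methods **2** (1981).

[9] Y. Hu and L. Zhang, *A proof of the strong Erdős–Frankl–Füredi cover-free conjecture*, arXiv:2610.24442 (2026).

[10] X. Huang and H. Liu, *The asymptotic Erdős–Frankl–Füredi cover-free conjecture*, arXiv:2610.22021 (2026).

[11] F. K. Hwang, T. T. Song and D.-Z. Du, *Hypergeometric and generalized hypergeometric group testing*, SIAM J. Algebraic Discrete Methods **2** (1981).

[12] H. A. Inan, P. Kairouz, M. Wootters and A. Özgür, *On the optimality of the Kautz–Singleton construction in probabilistic group testing*, arXiv:1808.01457 (2018).

[13] W. Kautz and R. Singleton, *Nonrandom binary superimposed codes*, IEEE Trans. Inform. Theory **10** (1964).

[14] M.-G. Leu, C.-Y. Lin and S.-Y. Weng, *Note on a conjecture for group testing*, Ars Combin. **64** (2002).

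[15] L. Riccio and C. J. Colbourn, *Sharper bounds in adaptive group testing*, Taiwanese J. Math. **4** (2000).

[16] P. Ungar, *The cutoff point for group testing*, Comm. Pure Appl. Math. **13** (1960).
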